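\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\mathrm{a}}
\newcommand{\pb}{\mathrm{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\Fucik}{Fu\v{c}\'{\i}k}

\begin{document}
\title[First-generation critical curves]
{First-generation critical curves of a piecewise linear map: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roberts, Saito and Vivaldi determined the first generation of critical curves
in the parameter space of a planar piecewise linear map. We give a short
elementary proof of their theorem. The times at which an orbit changes
half-plane are generated by two increasing maps of the line, each conjugate
to a translation. The symbolic dynamics along the curves then follows from
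monotonicity, and their end-points from a linear equation.
\end{abstract}
\maketitle

\section{Introduction}\label{section:Introduction}

For real parameters $\pa$ and $\pb$, the map
\begin{equation}\label{eq:F}
\rF(x,y)=\begin{cases}(\pa x-y,\,x)& x\geqslant 0\\
                      (\pb x-y,\,x)& x\leqslant 0\end{cases}
\end{equation}
is an area-preserving homeomorphism of the plane. It permutes the rays issuing
from the origin, and so it has a rotation number $\theta(\pa,\pb)$
\cite{BBR,LRI}. Much can be said about $\rF$ when an iterate carries one
vertical semi-axis to the other. If in addition $\theta$ is irrational, then
the orbits lie on invariant circles made of arcs of conics
\cite[theorem 2.2]{LRII}.

Roberts, Saito and Vivaldi \cite{RSV} sorted these parameters, by the itinerary
between the two semi-axes, into algebraic curves called
\textbf{critical curves}. An itinerary is realised only on part of its curve,
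the \emph{legal} part. Their paper culminates in a theorem
\cite[theorem 18]{RSV} which locates this part for a family of words of rank
two, and for four families of critical words of unbounded rank, the
\emph{first generation}.

The original proof draws on most of the theory built in \cite{RSV}: the
structure of branches (theorem 8), Poisson brackets (theorem 9), double points
(theorem 11), and polygonals and transversality (theorems 14 and 17, lemma 15).
It then runs two inductions along the families. The proof given here uses none
of this, and quotes no result from elsewhere. It rests on three observations.
\begin{enumerate}
\item[i)] Within a half-plane, the abscissa of an orbit is a sampled sine wave.
Hence the times at which the orbit crosses the vertical axis are obtained by
alternating two increasing maps, each conjugate to a translation.
\item[ii)] A word has at most one legal point for each value of $\pa$.
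\item[iii)] The orbits of an increasing map are monotone. For a
first-generation word, legality therefore needs checking only at the two ends
of the word, where it is automatic.
\end{enumerate}

The first two have antecedents. The boundary value problem behind the critical
curves also defines the discrete \Fucik\ spectrum, which has been studied by
joining sine waves \cite{MXG,Stehlik}. Closest to i) is the work of Looseov\'a
and Ne\v{c}esal \cite{LN} and of Ne\v{c}esal and Sobotkov\'a \cite{NS}, who
describe the \Fucik\ curves through continuous extensions of successive
half-waves and their zeros. Lemma \ref{lma:Crossings} is a version of their
device. Observation ii) is Sturm's comparison argument. What shortens the proof
is their combination with iii).

The paper is arranged as follows. Section \ref{section:Background} contains the
definitions. In section \ref{section:Curves} we prove i) and ii) (lemmas
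\ref{lma:Crossings} and \ref{lma:Comparison}). In section \ref{section:First}
we state the theorem and prove it by means of iii). The proof determines the
set of all legal points of each word in the whole parameter plane.

\section{Background}\label{section:Background}

\subsection{Words and curves}
The orbit of $(0,\mp1)$ consists of the points $(x_t,x_{t-1})$, where $x_0=0$,
$x_1=\pm1$ and
\begin{equation}\label{eq:Recurrence}
x_{t+1}+x_{t-1}=\begin{cases}\pa x_t& x_t\geqslant0\\
                             \pb x_t& x_t\leqslant0.\end{cases}
\end{equation}
Two consecutive terms cannot both vanish, so
\begin{equation}\label{eq:Zero}
x_t=0\quad\Longrightarrow\quad x_{t+1}=-x_{t-1}\neq0.
\end{equation}

Let $w=w_0\cdots w_{n-1}$ be a word in the letters $a$ and $b$. Its
\textbf{blocks} are its maximal runs of equal letters, and their number $\iota$
is its \textbf{rank}. If $w_0=a$ we call $w$ \textbf{positive} and take
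$x_1=1$. Otherwise $w$ is \textbf{negative} and $x_1=-1$. A point
$(\pa,\pb)\in\R^2$ is \textbf{legal} for $w$ if $x_n=0$ and, for $0<t<n$,
$$
x_t\geqslant0\ \text{ whenever } w_t=a,\qquad
x_t\leqslant0\ \text{ whenever } w_t=b.
$$
This is the notion of \cite[section 3]{RSV}: $w$ is the itinerary of an orbit
segment which starts and ends on the vertical axis, either letter being allowed
on the axis itself. We write $\Lambda_w$ for the set of legal points. A word of
odd rank with $\Lambda_w\neq\varnothing$ is \textbf{critical}.

At a legal point, $x$ satisfies the linear recurrence
\begin{equation}\label{eq:Linear}
x_{t+1}+x_{t-1}=w_tx_t,\qquad 0<t<n,
\end{equation}
in which each letter stands for the corresponding parameter. For arbitrary
parameters, the solution of (\ref{eq:Linear}) with $x_0=0$, $x_1=1$ ends with a
polynomial $x_n=Q_w(\pa,\pb)$. The \textbf{curve} of $w$ is the set $Q_w=0$,
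and it contains $\Lambda_w$.

The \textbf{rotation number} $\theta$ is the frequency of the factor $ab$ in
the itinerary of a non-zero orbit; the choice of orbit is immaterial.
Replacing $x$ by $-x$ exchanges the two letters and the two parameters, and
preserves legality and $\theta$. From now on $x_1=1$, unless stated otherwise.

\subsection{Conjugates of translations}
For real $p,q\geqslant2$ we let
$$
\zeta_p=2\cos(\pi/p),\qquad \bc_{p,q}=(\zeta_p,\zeta_q).
$$
Then $\zeta_p$ increases from $0$ towards $2$, and for every real $s$ the wave
\begin{equation}\label{eq:Wave}
y_t=\sin\frac{\pi(t-s)}{p}
\end{equation}
satisfies $y_{t+1}+y_{t-1}=\zeta_py_t$. Let $k=\lfloor s\rfloor$, so that
$y_k\leqslant 0<y_{k+1}$. The chord from $(k,y_k)$ to $(k+1,y_{k+1})$ has its
zero at
$$
h_p(s)=k+\frac{\sin\frac{\pi(s-k)}{p}}
              {\sin\frac{\pi(s-k)}{p}+\sin\frac{\pi(k+1-s)}{p}}.
$$
As $s$ goes from $k$ to $k+1$, the sine in the numerator increases from $0$
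and the other sine decreases to $0$. So $h_p$ is an increasing homeomorphism of
$\R$, which fixes the integers and commutes with integer translations. We
define
$$
G_p(z)=h_p\bigl(h_p^{-1}(z)+p\bigr).
$$
This map is also increasing and commutes with integer translations. It is
continuous in $(p,z)$, because $h_p$ and hence $h_p^{-1}$ are. For integers $k$
and $k'$ we have at once
\begin{equation}\label{eq:Bounds}
k\leqslant p\leqslant k'\quad\Longrightarrow\quad
z+k\leqslant G_p(z)\leqslant z+k'.
\end{equation}
In particular, if $p$ is an integer then $G_p$ is the translation by $p$.

\section{Crossing times and legal points}\label{section:Curves}

We extend $x$ to real $t\geqslant0$ by linear interpolation, and call its zeros
the \textbf{crossing times}.

\begin{lemma}\label{lma:Crossings}
At the point $\bc_{p,q}$ the crossing times are
\begin{equation}\label{eq:z}
z_0=0,\qquad z_{2j+1}=G_p(z_{2j}),\qquad z_{2j+2}=G_q(z_{2j+1}),
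\qquad j\geqslant0.
\end{equation}
The function $x$ is positive on $(z_{2j},z_{2j+1})$ and negative on
$(z_{2j+1},z_{2j+2})$.
\end{lemma}

\begin{proof}
Let $z$ be a zero of $x$ with $x_k\leqslant0<x_{k+1}$, where
$k=\lfloor z\rfloor$; the first such zero is $z=0$. Consider the wave
(\ref{eq:Wave}) with $s=h_p^{-1}(z)$. The chords of $x$ and $y$ over $[k,k+1]$
both increase and vanish at $z$, so $(x_k,x_{k+1})=\lambda(y_k,y_{k+1})$ with
$\lambda>0$.

Let $k'=\lfloor s+p\rfloor$. Since $y_t\geqslant0$ for $k<t\leqslant k'$, the
recurrence (\ref{eq:Recurrence}) gives $x_t=\lambda y_t$ for
$k\leqslant t\leqslant k'+1$. Now $-y$ is the wave (\ref{eq:Wave}) with $s+p$
in place of $s$. Hence $x_{k'}\geqslant0>x_{k'+1}$, and $x$ vanishes at
$h_p(s+p)=G_p(z)$. The integers strictly between $z$ and $G_p(z)$ are those
strictly between $s$ and $s+p$. There is at least one, and $x$ is positive at
each of them, so $x>0$ on $(z,G_p(z))$.

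The same argument applies to $-x$ at the zero $G_p(z)$, with $q$ in place of
$p$, and the lemma follows by induction.
\end{proof}

Let $w$ be positive of rank $\iota$ and length $n$, and let $n_i$ be the total
length of its first $i$ blocks. Then $\bc_{p,q}$ is legal for $w$ provided that
\begin{equation}\label{eq:Legal}
z_\iota=n\qquad\text{and}\qquad
n_i-1\leqslant z_i\leqslant n_i\quad(0<i<\iota).
\end{equation}
Indeed the $i$th block occupies the positions
$n_{i-1}\leqslant t\leqslant n_i-1$. These lie in $[z_{i-1},z_i]$, where $x$
has the required sign.

When $p$ is an integer, everything is explicit. The formula for $\theta$ below
is known \cite{BBR}, \cite[example 3.2]{LRI}.

\begin{corollary}\label{cor:Integer}
Let $p$ be an integer. Then $\theta(\bc_{p,q})=1/(p+q)$, and for any integer
$n$ we have $z_\iota=n$ if and only if
$\lceil\iota/2\rceil\,p+\lfloor\iota/2\rfloor\,q=n$.
\end{corollary}

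\begin{proof}
The translation $G_p$ commutes with $G_q$, and $G_q^j(0)=h_q(jq)$. Thus
$$
z_\iota=\lceil\iota/2\rceil\,p+h_q\bigl(\lfloor\iota/2\rfloor\,q\bigr).
$$
The second claim follows because $h_q$ is a bijection fixing the integers. The
factor $ab$ occurs once for each crossing time of odd index, and
$|h_q(s)-s|<1$ for all $s$. So $\theta=\lim j/z_{2j}=1/(p+q)$.
\end{proof}

The next lemma holds for all real parameters.

\begin{lemma}\label{lma:Comparison}
Let $\kappa\geqslant2$, and let $w$ be equal to $a^{\kappa+1}b^2$ or begin with
$a^{\kappa+1}b^3$.
\begin{enumerate}
\item[i)] Every legal point has
$\zeta_\kappa\leqslant\pa\leqslant\zeta_{\kappa+1}$.
\item[ii)] Distinct legal points $(\pa,\pb)$, $(\pa',\pb')$ satisfy
$(\pa-\pa')(\pb-\pb')<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) At a legal point $x_1,\ldots,x_\kappa\geqslant0\geqslant x_{\kappa+1}$, so
$\pa=x_2\geqslant0$. If $\pa\geqslant2$, then the sequence $x_t$ increases,
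which is impossible. So $\pa=\zeta_p$ for some $p\geqslant 2$, and
$x_t=\sin(\pi t/p)/\sin(\pi/p)$ for $t\leqslant\kappa+1$. If $p>\kappa+1$, then
$x_{\kappa+1}>0$. If $p<\kappa$, then $x_t<0$ for
$t=\lfloor p\rfloor+1\leqslant\kappa$. Hence
$\kappa\leqslant p\leqslant\kappa+1$.

ii) Let $x$ and $x'$ be the two solutions. Multiply (\ref{eq:Linear}) for $x$
by $x'_t$, subtract (\ref{eq:Linear}) for $x'$ multiplied by $x_t$, and sum
over $0<t<n$. The sum telescopes to
\begin{equation}\label{eq:Green}
x_nx'_{n-1}-x_{n-1}x'_n=(\pa-\pa')S_a+(\pb-\pb')S_b,
\end{equation}
where $S_a$ and $S_b$ are the sums of $x_tx'_t$ over the positions with $w_t=a$
and $w_t=b$, respectively. The left side is zero, so it suffices to show that
$S_a,S_b>0$. By legality every term $x_tx'_t$ is non-negative, and
$S_a\geqslant x_1x_1'=1$. The form of $w$ gives
$x_{\kappa+1},x_{\kappa+3}\leqslant0$, so $x_{\kappa+2}\neq0$ by
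(\ref{eq:Zero}). The same holds for $x'$, whence
$S_b\geqslant x_{\kappa+2}x'_{\kappa+2}>0$.
\end{proof}

\section{First-generation critical curves}\label{section:First}

By an \textbf{arc} we mean the graph of a continuous, strictly decreasing
function $\pb=\pb(\pa)$ on a compact interval. The numbers $\kappa,\ell,m$ are
integers. The following is \cite[theorem 18]{RSV}, where our $\zeta_{j\pm1/m}$
is written $\zeta^\pm_{j,m}$.

\begin{theorem}\label{thm:Main}\mbox{}
\begin{enumerate}
\item[i)] Let $\kappa,\ell\geqslant2$. The rank-two words $a^{\kappa+1}b^\ell$
and $b^{\ell+1}a^\kappa$ have the same curve and the same legal points. These
form an arc with end-points $\bc_{\kappa,\ell+1}$ and $\bc_{\kappa+1,\ell}$.
\item[ii)] Let $m\geqslant1$. Let $\kappa\geqslant2$, $\ell\geqslant3$ in cases
1 and 2 below, and $\kappa\geqslant3$, $\ell\geqslant2$ in cases 3 and 4. Then
$w$ is critical, and $\Lambda_w$ is an arc with end-points $\be$ and $\be_m$:
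$$
\renewcommand{\arraystretch}{1.6}
\begin{array}{cccccc}
&w&\be&\be_m&\theta(\be)&\theta(\be_m)\\ \hline
1)&(a^{\kappa+1}b^\ell)^ma^\kappa&\bc_{\kappa,\ell+1}&\bc_{\kappa+1,\ell-1/m}
  &\frac1{\kappa+\ell+1}&\frac{m}{m(\kappa+\ell+1)-1}\\
2)&a^{\kappa+1}(b^\ell a^\kappa)^m&\bc_{\kappa+1,\ell-1}&\bc_{\kappa,\ell+1/m}
  &\frac1{\kappa+\ell}&\frac{m}{m(\kappa+\ell)+1}\\
3)&(b^{\ell+1}a^\kappa)^mb^\ell&\bc_{\kappa+1,\ell}&\bc_{\kappa-1/m,\ell+1}
  &\frac1{\kappa+\ell+1}&\frac{m}{m(\kappa+\ell+1)-1}\\
4)&b^{\ell+1}(a^\kappa b^\ell)^m&\bc_{\kappa-1,\ell+1}&\bc_{\kappa+1/m,\ell}
  &\frac1{\kappa+\ell}&\frac{m}{m(\kappa+\ell)+1}
\end{array}
$$
Thus, as $m$ varies, each case gives a pencil of critical curves with the
common end-point $\be$.
\end{enumerate}
\end{theorem}

\begin{proof}
Cases 3 and 4 follow from cases 1 and 2 by exchanging the letters, the
parameters, and $\kappa$ with $\ell$. The two words in i) have length
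$n=\kappa+\ell+1$, and for $0<t<n$ the letter of one at position $t$ is the
letter of the other at position $n-t$. So the reversal
$x_t\mapsto x_{n-t}/|x_{n-1}|$ exchanges their non-zero solutions of
(\ref{eq:Linear}) with $x_0=x_n=0$, and respects the sign conditions. They
therefore have the same curve and the same legal points.

There remain three positive words, which we treat together:
$a^{\kappa+1}b^\ell$, with $\iota=2$, and the words of cases 1 and 2, with
$\iota=2m+1$. Let $n$ be the length of the word. Let $J=[\ell,\ell+1]$ for the
first word, and $J=[\ell-1,\ell+1]$ for the other two; in each case
$J\subset[2,\infty)$. The set
$$
K=\{(p,q)\in[\kappa,\kappa+1]\times J\,:\,z_\iota=n\}
$$
is compact, since $z_\iota$ is continuous in $(p,q)$ by (\ref{eq:z}).

\smallskip\noindent
\emph{Step 1: for every $p\in[\kappa,\kappa+1]$ there is a $q$ with
$(p,q)\in K$.}
For $\iota=2$, the bounds (\ref{eq:Bounds}) give $z_2\leqslant n$ at $q=\ell$
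and $z_2\geqslant n$ at $q=\ell+1$. For $\iota=2m+1$ they give
\begin{align*}
z_\iota&\leqslant(m+1)(\kappa+1)+m(\ell-1)=m(\kappa+\ell)+\kappa+1
  &&\text{at }q=\ell-1,\\
z_\iota&\geqslant(m+1)\kappa+m(\ell+1)=m(\kappa+\ell+1)+\kappa
  &&\text{at }q=\ell+1.
\end{align*}
The right sides are the values of $n$ in case 2 and case 1, and the first does
not exceed the second. So the intermediate value theorem applies to all three
words.

\smallskip\noindent
\emph{Step 2: if $(p,q)\in K$, then $\bc_{p,q}$ is legal.}
We verify (\ref{eq:Legal}). By (\ref{eq:Bounds}) we have
$z_1\in[\kappa,\kappa+1]$, and for $\iota=2$ nothing more is needed.

Let $\epsilon=0$ in case 1 and $\epsilon=1$ in case 2, and put
$N=\kappa+\ell+1-\epsilon$. Then $n=mN+\kappa+\epsilon$, and
$$
n_{2j}=jN+\epsilon\quad(1\leqslant j\leqslant m),\qquad
n_{2j+1}=jN+\kappa+1\quad(0\leqslant j<m).
$$
So it suffices to show that, for $0\leqslant j\leqslant m$,
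\begin{equation}\label{eq:uv}
u_j:=z_{2j}-jN\in[\epsilon-1,\epsilon],\qquad
v_j:=z_{2j+1}-jN\in[\kappa,\kappa+1].
\end{equation}
Since $G_p$ and $G_q$ commute with integer translations, (\ref{eq:z}) gives
$$
u_{j+1}=G_q(G_p(u_j))-N,\qquad v_j=G_p(u_j).
$$
Thus $(u_j)$ is an orbit of an increasing map. It is therefore monotone, and so
is $(v_j)$. It is then enough to check (\ref{eq:uv}) for $j=0$ and $j=m$. For
$j=0$ we have $u_0=0$ and $v_0=z_1\in[\kappa,\kappa+1]$. For $j=m$ the equation
$z_\iota=n$ reads $v_m=\kappa+\epsilon$, and then (\ref{eq:Bounds}) gives
$u_m\in[v_m-\kappa-1,\,v_m-\kappa]=[\epsilon-1,\epsilon]$.

\smallskip\noindent
\emph{Step 3: the arc and its end-points.}
By steps 1 and 2, the points $\bc_{p,q}$ with $(p,q)\in K$ are legal, and there
is one for every $\pa\in[\zeta_\kappa,\zeta_{\kappa+1}]$. By lemma
\ref{lma:Comparison} there are no other legal points, and $\Lambda_w$ is the
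graph of a strictly decreasing function. This function is continuous, because
its graph is compact. So $\Lambda_w$ is an arc.

At its end-points $p$ is one of the integers $\kappa$, $\kappa+1$, and by
corollary \ref{cor:Integer} the equation $z_\iota=n$ is linear:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{llll}
&\text{equation}&p=\kappa&p=\kappa+1\\ \hline
\text{i)}&p+q=\kappa+\ell+1&q=\ell+1&q=\ell\\
\text{ii) 1}\quad&(m+1)p+mq=m(\kappa+\ell+1)+\kappa\quad
  &q=\ell+1&q=\ell-1/m\\
\text{ii) 2}&(m+1)p+mq=m(\kappa+\ell)+\kappa+1&q=\ell+1/m\quad&q=\ell-1.
\end{array}
$$
These are the stated end-points. By the same corollary, the rotation number at
each of them is $1/(p+q)$, which is the stated value.
\end{proof}

We close with two remarks relating these arcs to the algebraic description in
\cite{RSV}. In both, $w$ is one of the three positive words of the proof.

First, (\ref{eq:Green}) remains true when $(\pa,\pb)$ is legal and $x'$ solves
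(\ref{eq:Linear}) at an arbitrary point $(\pa',\pb')$, with $x'_0=0$, $x'_1=1$.
It then reads $x_{n-1}Q_w(\pa',\pb')=(\pa'-\pa)S_a+(\pb'-\pb)S_b$. Hence at a
legal point $\nabla Q_w=(S_a,S_b)/x_{n-1}\neq0$, the sums being taken with
$x'=x$ (cf.~\cite[corollary 13]{RSV}). So $\Lambda_w$ lies on a single smooth
branch of the curve. This branch continues beyond both end-points, and ceases
to be legal there.

Second, in cases 1 and 2 the word $w_1\cdots w_{n-1}$ is a palindrome. At a
legal point the reversal therefore fixes $x$. Taking $t=n-1$ gives $x_{n-1}=1$,
and so $x_{n-t}=x_t$. In particular, the arc lies on the zero set of
$x_{k+1}-x_{n-k-1}$, $k=\lfloor n/2\rfloor$, which is the factor of $Q_w$ used
in \cite{RSV} as the equation of a critical curve. For example, if
$w=a^3b^3a^2$, then the equation $x_5=x_3$ is $(\pa^2-1)(\pb^2-2)=\pa\pb$. The
legal arc of this curve runs from $\bc_{2,4}=(0,\sqrt2)$ to $\bc_{3,2}=(1,0)$.

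\begin{thebibliography}{9}

\bibitem{BBR}
A. F. Beardon, S. R. Bullett and P. J. Rippon,
Periodic orbits of difference equations,
\textit{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{125} (1995) 657--674.

\bibitem{LRI}
J. C. Lagarias and E. Rains,
Dynamics of a family of piecewise-linear area-preserving plane maps
I. Rational rotation numbers,
\textit{J. Difference Equ. Appl.} \textbf{11} (2005); arXiv:math/0301294.

\bibitem{LRII}
J. C. Lagarias and E. Rains,
Dynamics of a family of piecewise-linear area-preserving plane maps
II. Invariant circles,
\textit{J. Difference Equ. Appl.} \textbf{11} (2005); arXiv:math/0303007.

\bibitem{LN}
I. Looseov\'a and P. Ne\v{c}esal,
The \Fucik\ spectrum of the discrete Dirichlet operator,
\textit{Linear Algebra Appl.} \textbf{553} (2018) 58--103.

\bibitem{MXG}
R. Ma, Y. Xu and C. Gao,
Spectrum of linear difference operators and the solvability of nonlinear
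discrete problems,
\textit{Discrete Dyn. Nat. Soc.} (2010), article 757416.

\bibitem{NS}
P. Ne\v{c}esal and I. Sobotkov\'a,
Localization of \Fucik\ curves for the second order discrete Dirichlet
operator, \textit{Bull. Sci. Math.} \textbf{171} (2021).

\bibitem{RSV}
J. A. G. Roberts, A. Saito and F. Vivaldi,
Critical curves of a piecewise linear map, arXiv:2104.07197 (2021).
Statement numbers refer to the arXiv version.

\bibitem{Stehlik}
P. Stehl\'{\i}k,
Discrete \Fucik\ spectrum -- anchoring rather than pasting,
\textit{Bound. Value Probl.} (2013), article 67.

\end{thebibliography}

\end{document}
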